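# Stream Frequency Over Interval Queries: A Short Proof via Counter Histories

Claude

*Autonomous unpublished manuscript*

## Abstract

Stream monitors often need the frequency of an item during a period that is chosen only after the data has gone by. Ben Basat, Friedman and Shahout showed that such queries, for any interval within the last $W$ items, can be answered deterministically with additive error $W\epsilon$. They gave two algorithms, ACC$_k$ and HIT, with different tradeoffs between space and time. This paper derives the bounds of both from a single table that records the past values of Space Saving counters. The proof is elementary, and its update bounds hold in the worst case without a separate deamortization.

## 1 Introduction

A monitor on a fast link cannot store its traffic, so it keeps a small summary and answers questions approximately. In the sliding window model [6], the summary describes the last $W$ items. One window is often not enough: an operator who traces an anomaly back to its onset asks about many intervals, each chosen in view of the previous answers.

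Ben Basat, Friedman and Shahout [3] formalized this task as $(W,\epsilon)$-IntervalFrequency. Their main result is that it has deterministic solutions with the bounds in the first two rows of Table 1.

Their proof passes to an exact counting problem on blocks and solves that problem twice. ACC$_k$ maintains completed, incomplete and "ghost" tables, and treats queries that cross a frame boundary separately. HIT merges tables in a binary tree and walks it greedily, avoiding expired nodes. Two further arguments shorten the stored identifiers and deamortize the updates.

### Contributions

| Algorithm | Space (bits) | Update time | Query time |
|---|---|---|---|
| ACC$_k$ [3] | $O(\epsilon^{-1}\log(W\lvert\mathcal U\rvert)+k\epsilon^{-(1+1/k)}\log\epsilon^{-1})$ | $O(k+\epsilon^{-2}/W)$ | $O(k)$ |
| HIT [3] | $O(\epsilon^{-1}(\log(W\lvert\mathcal U\rvert)+\log^2\epsilon^{-1}))$ | $O(1+\epsilon^{-1}\log\epsilon^{-1}/W)$ | $O(\log\epsilon^{-1})$ |
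| WAC$_k$ (here) | same as ACC$_k$ | $O(1+k\epsilon^{-(1+1/k)}/W)$ | $O(k)$ |

*Table 1: Here $\mathcal U$ is the universe of items. The last row, for $1\le k\le\lceil\log_2\epsilon^{-1}\rceil$, implies the other two.*

We prove the result of [3] in two steps.

First, the Space Saving counter that an item owns *now* approximates that item's frequency at *every earlier time*, even at times when other items owned it. It is therefore enough to remember the past values of $O(\epsilon^{-1})$ numbered counters. This auxiliary problem involves neither identifiers nor expiry.

Second, we group each counter's increments into batches. A batch adds one to certain table cells that later queries will read, and its increments share this work equally. A partly written batch is counted either once or not at all, and both outcomes are within the allowed error. No table is ever merged or copied.

We call the resulting algorithm *Write-Ahead Counters* (WAC$_k$). The only result we use without proof is the standard constant-time implementation of Space Saving.

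**Paper roadmap.** Section 2 credits earlier work, and Section 3 fixes the model. Sections 4 and 5 carry out the two steps and contain the entire proof. Section 6 gives variants that the proof does not need, and Section 7 concludes.

## 2 Related Work

Arasu and Manku [1] studied frequency estimation over sliding windows. Lee and Ting [10] reduced the space to $O(\epsilon^{-1})$ words by keeping short queues of sampled positions. WCSS [2] answers fixed-window queries in constant time by combining Space Saving [12] with blocks. The idea of making one record per $\Theta(W\epsilon)$ increments comes from these last two works.

Interval queries were considered by Papapetrou et al. [13], whose ECM-Sketch is randomized. The closest work to ours is [3], from which we take the problem, the use of Space Saving, and the rounding of time to blocks. Our Lemma 1 is a variant of its observation that a large counter keeps its owner. Later papers treat approximate rank and suffix-sum queries [4] and multi-dimensional streams [9].

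Storing the histories of a sketch's counters is the idea behind the persistent sketches of Wei et al. [15] and Shi et al. [14]. The latter apply it to Misra–Gries counters.

Our table is a sparse $d$-ary Fenwick tree [5, 8], and it holds the same kind of partial sums as the tables of ACC$_k$. The digit comparison behind it is folklore; its binary form appears, for example, in [11]. Running staggered copies of an algorithm is also a standard device. Our contribution is the reduction to counter histories and the schedule by which a counter writes its own history, which together replace the constructions of [3].

## 3 Preliminaries

The stream consists of items from $\mathcal U$. Let $W\ge2$ be the maximal window size, and let $0<\epsilon\le1/2$. For $0\le i\le j\le W$, let $f_x^{i,j}$ count the occurrences of $x$ that are among the last $j$ items but not among the last $i$.

**Definition 1.** An algorithm solves *$(W,\epsilon)$-IntervalFrequency* if it processes arrivals online and answers every query $(x,i,j)$ with a number $\widehat f$ such that
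$$f_x^{i,j}\le\widehat f\le f_x^{i,j}+W\epsilon .$$

We use a RAM with words of $O(\log(W|\mathcal U|/\epsilon))$ bits. As in the bounds of [3], a dictionary takes space proportional to its contents, and a dictionary operation counts as one step. Our running times are worst case in this model. The answers never depend on how dictionaries are implemented.

Throughout, let
$$s=\lfloor W\epsilon/12\rfloor+1,\qquad n=\lfloor 2W/s\rfloor+1 .$$
Since $s\le W$, these choices give
$$12(s-1)\le W\epsilon<12s,\qquad 2W<ns\le3W,\qquad 3\le n<36/\epsilon. \tag{1}$$

**Space Saving** [12] keeps $n$ numbered counters, initially zero and unowned. An arriving item that owns no counter takes over a counter of minimum value, leaving that value unchanged. In all cases, the arriving item's counter is then incremented.

The Stream-Summary structure of [12] processes an arrival, or finds an item's counter, in $O(1)$ time. It takes $O(n)$ time to initialize and $O(n\log(W|\mathcal U|))$ bits on streams of length at most $2W$.

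## 4 Counter Histories

### 4.1 The Counter History Problem

Consider $n$ counters, initially zero, that receive at most $2W$ operations Increment$(c)$ in total. Let $C_c(t)$ be the value of counter $c$ after the first $t$ of these operations.

**Definition 2.** An algorithm solves *Counter History* if, for every $c$ and every past or present time $t$, its answer to the query Value$(c,t)$ is within $2(s-1)$ of $C_c(t)$.

### 4.2 A Reduction from Interval Frequencies

A *copy* consists of a Space Saving instance SS and an algorithm $\mathcal A$ for Counter History that follows the increments of SS. We start a new copy whenever the number of arrivals so far is a multiple of $W$, and retire it once it has seen $2W$ items.

At most two copies run at any time. The older one has seen either the whole stream or at least its last $W$ items, so it can answer every query alone. While the stream is shorter than $W$, we truncate $i$ and $j$ to its length.

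**Algorithm 1: From counter histories to interval frequencies**

```
Add(x):
    for each running copy (SS, A):
        c ← SS.Add(x)              // the counter that SS incremented
        A.Increment(c)

Query(x, i, j):
    (SS, A) ← the older running copy
    m ← the number of items it has seen
    if x owns no counter in SS: return s − 1
    c ← the counter that x owns
    return A.Value(c, m − i) − A.Value(c, m − j) + 6(s − 1)
```

### 4.3 Theoretical Analysis

Fix a copy that has seen $m\le2W$ items. Let $F_x(t)$ be the number of occurrences of $x$ among the first $t$ of them.

**Lemma 1.** *If $x$ owns no counter at time $m$, then $F_x(m)\le s-1$. If it owns counter $c$, then $|F_x(t)-C_c(t)|\le s-1$ for every $t\le m$.*

*Proof.* The counters sum to at most $2W<ns$, so their minimum $\mu$ is always at most $s-1$.

The frequency of an item is at most its counter if it owns one, and at most $\mu$ otherwise. This follows by induction: an arrival raises the item's frequency and its counter together, a counter changes owner only when its value is $\mu$, and $\mu$ never decreases. The first claim follows.

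For the second claim, let $t_0$ be the time just before $x$ last took over $c$. At that time $x$ owned no counter and $c$ was minimal, so both $F_x(t_0)$ and $C_c(t_0)$ lie in $[0,s-1]$. By monotonicity, the same holds at every $t\le t_0$. From $t_0$ on, $c$ is incremented exactly when $x$ arrives, so $F_x-C_c$ stays constant. ∎

**Theorem 2.** *If $\mathcal A$ solves Counter History, then Algorithm 1 solves $(W,\epsilon)$-IntervalFrequency.*

*Proof.* In the older copy, $f_x^{i,j}=F_x(m-i)-F_x(m-j)$. If $x$ owns no counter, this lies in $[0,s-1]$ by Lemma 1, so the answer $s-1$ is valid.

Otherwise, Lemma 1 and Definition 2 place each Value$(c,t)$ within $3(s-1)$ of $F_x(t)$. The difference of the two values is thus within $6(s-1)$ of $f_x^{i,j}$. Adding $6(s-1)$ leaves an error between $0$ and $12(s-1)\le W\epsilon$. ∎

## 5 Write-Ahead Counters (WAC)

Fix an integer $k$ with $1\le k\le K=\lceil\log_2\epsilon^{-1}\rceil$, and let $d=\lceil n^{1/k}\rceil$. Time $t$ belongs to *block* $\lfloor t/s\rfloor$. Block numbers are less than $n\le d^k$, so we write them as strings of $k$ digits in base $d$, most significant first.

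For a block $p=p_1\cdots p_k$, define
$$\mathrm{After}(p)=\{\,p_1\cdots p_{\ell-1}a\;:\;1\le\ell\le k,\ \ p_\ell<a<d\,\}.$$
For example, in base ten, $\mathrm{After}(274)=\{3,\dots,9\}\cup\{28,29\}\cup\{275,\dots,279\}$.

The length-$\ell$ prefix of a block $b$ belongs to $\mathrm{After}(p)$ exactly when $b$ and $p$ first differ at position $\ell$ and $b_\ell>p_\ell$. Hence
$$\text{exactly one prefix of }b\text{ is in }\mathrm{After}(p)\text{ if }b>p,\text{ and none is otherwise.} \tag{2}$$

We split the increments of each counter into consecutive *batches* of $s$. The *stamp* of a batch is the block of the time just before its first increment.

The algorithm keeps one dictionary $T$, in which absent entries count as zero. A batch of counter $c$ with stamp $p$ adds one to $T[c,u]$ for every $u\in\mathrm{After}(p)$. To share this work, we number the pairs $(\ell,a)$ from $0$ to $kd-1$ and deal them out in turn to the $s$ increments of the batch.

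**Algorithm 2: WAC$_k$**

```
Initially T is empty, now = 0, and C[c] = 0 for all c.

Increment(c):
    r ← C[c] mod s
    if r = 0: stamp[c] ← ⌊now / s⌋            // a batch begins
    p ← stamp[c]
    for e = r, r + s, r + 2s, ... while e < kd:
        ℓ ← ⌊e / d⌋ + 1;  a ← e mod d
        if a > p_ℓ: add 1 to T[c, p_1 ... p_(ℓ−1) a]
    C[c] ← C[c] + 1;  now ← now + 1

Value(c, t):
    b ← ⌊t / s⌋
    return s · (T[c, b_1] + T[c, b_1 b_2] + ... + T[c, b_1 ... b_k])
```

### 5.1 Analysis

**Theorem 3.** *WAC$_k$ solves Counter History.*

*Proof.* Consider Value$(c,t)$, and put $b=\lfloor t/s\rfloor$ and $v=C_c(bs)$. A batch has stamp less than $b$ exactly when its first increment is among the first $bs$ operations. For counter $c$, these are its first $\lceil v/s\rceil$ batches.

By (2), each of these batches contributes at most one to the sum that the query reads, and no other batch contributes. The first $\lfloor v/s\rfloor$ of them are complete, so each of those contributes exactly one.

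The answer therefore lies between $s\lfloor v/s\rfloor$ and $s\lceil v/s\rceil$, and so is within $s-1$ of $v$. Finally, $0\le C_c(t)-v\le t-bs\le s-1$. ∎

It remains to count the resources.

**Theorem 4 (main theorem).** *For $1\le k\le K$, Algorithm 1 with $\mathcal A=\mathrm{WAC}_k$ deterministically solves $(W,\epsilon)$-IntervalFrequency using*
$$O\big(\epsilon^{-1}\log(W|\mathcal U|)+k\epsilon^{-(1+1/k)}\log\epsilon^{-1}\big)$$
*bits. Each update takes $O(1+k\epsilon^{-(1+1/k)}/W)$ time, and each query takes $O(k)$ time.*

*Proof.* Correctness is Theorems 2 and 3. By (1), we have $d\le2n^{1/k}=O(\epsilon^{-1/k})$ and $d^k\le2^kn=O(\epsilon^{-2})$. A digit string is stored as its length and its numerical value, in $O(\log\epsilon^{-1})$ bits. With the powers of $d$ precomputed, extracting a digit or a prefix takes $O(1)$ time.

*Space.* A copy begins at most $2W/s+n<2n$ batches, and each batch touches at most $kd$ entries. So $T$ has at most $2nkd$ entries. Their values are below $2n$, so each entry takes $O(\log\epsilon^{-1})$ bits, key included. Space Saving and the two arrays take $O(n\log(W|\mathcal U|))$ bits. We allocate three copies and use them in rotation.

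*Time.* A query reads at most $2k$ entries, and an increment runs its loop at most $\lceil kd/s\rceil$ times. A retired copy is idle for $W$ arrivals, over which we spread the $O(nkd)$ steps that reset it. Since $n/W\le3/s$, an update takes $O(1+kd/s)$ time in all. By (1), $1/s<12/(W\epsilon)$, which gives the stated bound. ∎

**Corollary 5.** *The bounds of HIT, and those of ACC$_k$ for every $k\ge1$, hold as listed in Table 1.*

*Proof.* For HIT, take $k=K$ and use $\epsilon^{-1/K}\le2$.

For ACC$_k$ with $k\le K$, only the update times differ. It suffices that $k\epsilon^{-1/k}=O(\epsilon^{-1})$. This is an equality for $k=1$, and otherwise the left side is at most $K\epsilon^{-1/2}$.

For $k>K$, use WAC$_K$. It meets the required bounds because $K\epsilon^{-1/K}\le2K\le2k$ and $K=O(\epsilon^{-1})$. ∎

## 6 Extensions

### 6.1 Less Space for Logarithmic Queries

If logarithmic query time is acceptable, we can replace $T$ by lists of stamps, in the spirit of [10, 14]. Store the stamp of the $h$-th batch of counter $c$ under the key $(c,h)$. This takes fewer than $2n$ entries.

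The stamps of a counter are nondecreasing, so binary search counts those below $b$. By the proof of Theorem 3, the count is $\lceil v/s\rceil$, and $s$ times the count is a valid answer. This gives $O(\epsilon^{-1}\log(W|\mathcal U|))$ bits, $O(1)$ update time and $O(\log\epsilon^{-1})$ query time for all $W$ and $\epsilon$. It removes the additional terms from HIT's space and update bounds.

### 6.2 Amortized Updates

If amortized update bounds suffice, path copying [7] can replace Algorithm 2. Keep the values $\lfloor C_c/s\rfloor$ in the leaves of a $d$-ary tree of depth $k$, with null pointers for all-zero subtrees. When a value changes, copy its root-to-leaf path. This happens fewer than $n$ times, and its $O(kd)$ cost is charged to $s$ increments of that counter.

Save the root at every time divisible by $s$. A query descends from the root saved at time $bs$ to leaf $c$ and returns $s\lfloor v/s\rfloor$. The resulting bounds are those of Theorem 4, with amortized updates.

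### 6.3 Exact Block Frequencies

Identity (2) also solves the auxiliary problem of [3], which asks for the exact number of blocks containing $x$ in an interval of the last $n$ blocks. In this subsection $n$ is arbitrary, and $N$ bounds the sum of the cardinalities of any $n$ consecutive blocks.

Run staggered copies for $2n$ blocks each, with $d=\lceil(2n+1)^{1/k}\rceil$ and $k\le\lceil\log_2n\rceil$. When $x$ first appears in block $p$, add one to $T[x,u]$ for all $u\in\mathrm{After}(p)$ at once. By (2), the sum over the prefixes of $b$ is exactly the number of blocks before $b$ that contain $x$.

A difference of two such sums answers a query, and also tests whether $x$ has already appeared in the current block. The space is $O(Nkn^{1/k}\log(n|\mathcal U|))$ bits. This is the bound proved in [3] for ACC$_k$ and, at $k=\lceil\log_2n\rceil$, the bound proved for HIT.

## 7 Discussion

The interval frequency bounds of [3] follow from two facts. A Space Saving counter approximates the whole past of its present owner, and an unfinished batch is within the permitted error whether or not it is counted. ACC$_k$ and HIT then correspond to different bases for writing block numbers in the same table.

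We have not optimized constants or implemented WAC$_k$, and we make no claim about the measured performance reported in [3].
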